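# Time Warping in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $(1+\varepsilon)$-approximation algorithm for dynamic time warping between two $c$-packed sequences with $n$ points in total, running in $O(\frac{cn}{\varepsilon}\log\frac{c}{\varepsilon})$ time. For fixed $c$ and $\varepsilon$ this is linear, and it improves on the $O(\frac{cn}{\varepsilon}\log n)$ bound of Agarwal, Fox, Pan, and Ying from 2016. Nothing is assumed about the spread or the sampling density. The algorithm cuts the dynamic programming table into rectangles, computes only a sparse set of entries on their boundaries, and updates the other boundary entries implicitly. It also runs in linear time on $\kappa$-bounded sequences. For the geometric edit distance of $c$-packed sequences, we obtain a $(1+\varepsilon)$-approximation in $O(cn/\varepsilon)$ time.

## 1. Introduction

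Vintsyuk [Vin68], and Sakoe and Chiba [SC78], developed *dynamic time warping* (DTW) to compare words spoken at different speeds. It has since become a standard measure for time series and trajectories. Think of playing two recordings side by side, frame by frame, with a pause button for each. At every tick one pays the distance between the two current frames. The DTW distance is the least total payment with which both recordings can be played to the end.

For sequences with $n$ points in total, dynamic programming computes this distance in $O(n^2)$ time. Much better bounds are possible for approximation on well-behaved inputs, such as the $c$-packed curves of Driemel, Har-Peled, and Wenk [DHW12] and the $\kappa$-bounded curves of Alt, Knauer, and Wenk [AKW04]. Agarwal, Fox, Pan, and Ying [AFPY16] gave $(1+\varepsilon)$-approximations for these two families, running in $O(\frac{c}{\varepsilon}n\log n)$ and $O((\frac{\kappa}{\varepsilon})^d n\log n)$ time, respectively. They obtained the same bounds for the geometric edit distance. To our knowledge, these bounds have not been improved since.

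Their algorithm covers the table by rectangles of nearly constant weight and evaluates all boundary entries. The logarithm is inherent in this approach. Already for the sequences $p_i=q_i=i$, each of the $\Theta(\log n)$ distance scales contributes $\Omega(n)$ to the total perimeter. Reducing the number of rectangles is therefore not enough, as a linear-time algorithm must also skip almost all of their boundary entries. We show that this can be done.

### 1.1. Related work

For arbitrary sequences, Gold and Sharir [GS18] gave slightly subquadratic exact algorithms under polyhedral norms. Near-quadratic conditional lower bounds for exact DTW appear in [ABV15, BK15], and Wang [Wan26] proved conditional lower bounds for its approximation. Faster algorithms with polynomial approximation factors are due to Kuszmaul [Kus19] for DTW, and to Fox and Li [FL19] for the geometric edit distance.

For $c$-packed sequences of spread $\sigma$, Ying *et al.* [YPFA16] approximate DTW in $O(\frac{c^2}{\varepsilon}n\log\sigma)$ time. Their rectangles, like those of [AFPY16], come from a variant of the well-separated pair decomposition of Callahan and Kosaraju [CK95]. Blank, Driemel, Har-Peled, and Richter [BDHR26] recently addressed the logarithmic factor for the Fréchet distance, where the sum is replaced by a maximum. We use two of their techniques: a binary space partition guided by one tree on each curve, and a propagation front that is updated lazily through these trees. We need different trees and prove our own size bound, see Remark 3.6.

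Rectangles of constant weight also arise for run-length encoded strings. In that setting, Froese *et al.* [FJRW23] normalize optimal paths by shifting subpaths, Xi and Kuszmaul [XK22] snap paths to a few boundary points, and Boneh *et al.* [BGMW24] maintain the front exactly in polylogarithmic time per rectangle. Our analysis uses shifting and snapping too. Restricting the crossings of a hierarchical partition to portals is familiar from Arora's work [Aro98].

### 1.2. Results and technical overview

**Main results.** Table 1.1 lists the running times. All the new algorithms are deterministic and also return an alignment. When $c/\varepsilon$ or $\kappa/\varepsilon$ exceeds $n$ one can use the quadratic algorithm, so there is no loss against the previous bounds in any range of the parameters.

| Measure | Input | [AFPY16] | This paper | |
|---|---|---|---|---|
| DTW | $c$-packed | $O(\frac{c}{\varepsilon}n\log n)$ | $O(\frac{c}{\varepsilon}n\log\frac{c}{\varepsilon})$ | Theorem 4.8 |
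| DTW | $\kappa$-bounded | $O((\frac{\kappa}{\varepsilon})^d n\log n)$ | $O((\frac{\kappa}{\varepsilon})^d n\log\frac{\kappa}{\varepsilon})$ | Theorem 4.8 |
| Edit distance | $c$-packed | $O(\frac{c}{\varepsilon}n\log n)$ | $O(\frac{c}{\varepsilon}n)$ | Theorem 5.3 |

*Table 1.1: Running times for a $(1+\varepsilon)$-approximation.*

**Assumptions.** The dimension $d$ is fixed. We use the real RAM, with the usual operations on $O(\log n)$-bit integers. The DTW algorithm is given $c$ (or $\kappa$), but an overestimate affects only the argument of the logarithm. We assume $c,\kappa\ge1$ and $\varepsilon\le1/6$. We prove approximation factors of $1+O(\varepsilon)$, and the stated results follow by rescaling $\varepsilon$.

**The decomposition.** Section 3 groups consecutive points into *atoms* of $s$ points, where $s$ is polynomial in $c/\varepsilon$ in the packed case. It partitions the table into $O(1+\frac{cn}{\varepsilon s})$ rectangles, so that we can spend about $s$ time on each.

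**Portals.** In Section 4.1, a path may use a rectangle in two ways. It may travel between two designated boundary points, called *portals*, or it may cross straight along a row or column. The second option matters because a path that follows the sequences closely may be interrupted by an outlier, and must then resume exactly where it stopped. Straight crossings are handled by lazy additions.

**Why few portals suffice.** In Section 4.3 we charge slightly more for diagonal steps. An optimal path then advances through a cluster of rows only at weights comparable to the least weight it meets in these rows. A packing argument shows that this leaves few places where the path must be snapped to a portal. Every row and column is charged once, so the error does not accumulate over the scales.

**A postscript: Edit distance.** For the edit distance, the gap penalty singles out one scale. Section 5 shows that all finer scales can be summarized by sums along diagonals.

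## 2. Preliminaries

All intervals consist of integers, $[k]=\{1,\dots,k\}$, and points of $\mathbb Z^2$ are compared coordinatewise. Let $P=p_1,\dots,p_{n_1}$ and $Q=q_1,\dots,q_{n_2}$ be sequences in $\mathbb R^d$, and let $n=n_1+n_2$. Repeated points are allowed. The *cell* $(x,y)\in[n_1]\times[n_2]$ lies in column $x$ and row $y$, and has *weight* $w(x,y)=\|p_x-q_y\|$.

A *path* is a sequence of cells with steps $(1,0)$, $(0,1)$, or $(1,1)$. An *alignment* is a path from $(1,1)$ to $(n_1,n_2)$. We regard $(0,0)$ as preceding its first cell. For a function $f$ on cells, $f(\pi)$ is the sum of $f$ over the cells of $\pi$. Then
$$\mathrm{dtw}(P,Q)=\min\{w(\pi)\mid \pi\text{ is an alignment}\}.$$
Statements made for one sequence, or for rows, hold symmetrically for the other sequence, or for columns.

### 2.1. Packed and bounded sequences

A curve is *$c$-packed* if no ball of radius $r$ contains more than $cr$ of its length. It is *$\kappa$-bounded* if the subcurve between any two of its points $u,v$ is covered by the two balls of radius $\frac\kappa2\|u-v\|$ around $u$ and $v$. A sequence has one of these properties if its polygonal curve does.

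For an interval $I$ of indices of a sequence, let $\psi_I$ be its last point. Its *size* $\Delta(I)$ is the length of the polygonal curve through its points in the packed case, and the diameter of their bounding box in the bounded case. In both cases, $\Delta$ is monotone under inclusion, vanishes on singletons, and is at least the diameter of the points. By storing $O(1)$ numbers per interval, we get the size of a union of two adjacent intervals in constant time.

**Lemma 2.1.** *Let $o\in\mathbb R^d$, $r>0$, and $t\ge1$. At most $\varphi(t)$ pairwise disjoint intervals of $P$ have size at least $r$ and a point within distance $tr$ of $o$. Here $\varphi(t)=2ct$ in the packed case, and $\varphi(t)=2(1+2(\kappa+1)\sqrt d\,t)^d$ in the bounded case.*

*Proof.* In the packed case, each interval contributes length at least $r$ to the ball of radius $(t+1)r$ around $o$.

In the bounded case, pick from each interval a point within distance $tr$ of $o$, and keep every second point in sequence order. The subcurve between two kept points contains a whole interval, so its diameter is at least $r/\sqrt d$. The kept points are thus at pairwise distance at least $r/((\kappa+1)\sqrt d)$, and a volume argument gives the bound. ∎

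### 2.2. Crossing a rectangle

Consider a rectangle $R=(x_0,x_1]\times(y_0,y_1]$. Its *inputs* are the points $(x,y_0)$ with $x_0\le x\le x_1$ and $(x_0,y)$ with $y_0\le y\le y_1$. Its *corner* is $(x_0,y_0)$, and its *outputs* are the cells of its last row and last column. An alignment that meets $R$ does so in one stretch, which is preceded by an input and ends at an output.

Call a matrix $M$ *totally monotone* if $M_{ba'}<M_{ba}$ implies $M_{b'a'}<M_{b'a}$ for all $a<a'$ and $b<b'$. The SMAWK algorithm [AKM+87] finds all row minima of such a matrix in time linear in the number of rows and columns, given constant-time access to entries. The following application is standard, see [CLZ03].

**Lemma 2.2.** *Consider a rectangular grid with costs on its horizontal, vertical, and diagonal steps. Assume that the cheapest cost $\delta(a,b)$ from $a$ to $b\ge a$ is available in constant time. We are given $k$ sources on the left and bottom sides, including the bottom-left vertex, with values $F(a)$. We are also given $k'$ targets on the top and right sides. If both lists are sorted along the boundary, then $\min_{a\le b}(F(a)+\delta(a,b))$ can be computed for all targets $b$ in $O(k+k')$ time.*

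*Proof.* Number both lists from top-left to bottom-right, and identify points with their numbers. The sources that reach $b$ form a nonempty interval $K_b$, and both ends of $K_b$ are nondecreasing in $b$. Let $M_{ba}=(0,F(a)+\delta(a,b))$ if $a\in K_b$, and $M_{ba}=(\mathrm{dist}(a,K_b),0)$ otherwise. Compare entries lexicographically.

Suppose $a<a'$, $b<b'$, and $M_{ba'}<M_{ba}$. The difference $\mathrm{dist}(a',K_b)-\mathrm{dist}(a,K_b)$ is nonincreasing in $b$. If it is negative at $b'$, then $M_{b'a'}<M_{b'a}$. Otherwise it vanishes at both $b$ and $b'$, which forces $a,a'\in K_b$ and then $a,a'\in K_{b'}$. By planarity, paths from $a$ to $b'$ and from $a'$ to $b$ share a vertex. Hence $\delta(a,b)+\delta(a',b')\le\delta(a,b')+\delta(a',b)$, and again $M_{b'a'}<M_{b'a}$. So SMAWK applies. ∎

A nonnegative function $f$ on $R$ is *layered* if it depends only on the row, or only on the column. For an input $a$ and an output $b$, let $\delta_R(a,b)$ be the least $f$-cost of a path in $R$ that starts one step after $a$ and ends at $b$, or $\infty$ if there is none.

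**Corollary 2.3.** *Let $f$ be layered on $R$. Given values $F(a)$ at $k$ sorted inputs, including the corner, one can compute $\min_a(F(a)+\delta_R(a,b))$ at $k'$ sorted outputs in $O(k+k'+\ell)$ time. Here $\ell$ is the number of layers, or $1$ if $f$ is constant.*

*Proof.* Say $f(x,y)=f_y$. The cheapest path from a cell $(x,y)$ to a cell $(x',y')\ge(x,y)$ costs
$$\sum_{j=y}^{y'}f_j+\max\bigl(0,(x'-x)-(y'-y)\bigr)\min_{y\le j\le y'}f_j .$$
Prefix sums and range minimum queries [BF00] evaluate this in constant time after $O(\ell)$ preprocessing. Replace each input by its at most two successors in $R$, and apply Lemma 2.2. ∎

## 3. Approximating the weight function

### 3.1. The trees

Let $s$ be a power of two, to be chosen later. The *atoms* of $P$ are the nonempty intervals $(ks,(k+1)s]\cap[n_1]$. We build a binary tree $T_P$ with the atoms as leaves, identifying each node with its interval.

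Start with the list of atoms. The *key* of two adjacent members is the size of their union. Repeatedly merge two adjacent members whose key is no larger than the keys of the (at most two) neighboring pairs. This is the reciprocal nearest neighbor rule of hierarchical clustering [Mur83]. Scanning from left to right, and backing up two positions after each merge, builds the tree in $O(n)$ time.

Build $T_Q$ likewise. Together, the trees have fewer than $n/s$ internal nodes. Write $V^\uparrow$ for the parent of $V$, and give each root a fictitious parent of size $\infty$.

**Lemma 3.1.** *Let $o\in\mathbb R^d$, $r>0$, and $t\ge1$. At most $3\varphi(t)$ pairwise disjoint nodes $V$ of $T_P$ have $\Delta(V^\uparrow)\ge r$ and a point within distance $tr$ of $o$.*

*Proof.* First, let $A$ and $B$ be disjoint nodes with adjacent intervals, where $B^\uparrow$ was created no later than $A^\uparrow$. Just before the creation of $B^\uparrow$, one neighbor of $B$ in the list was a node $A'\subseteq A$. The merging rule gives $\Delta(B^\uparrow)\le\Delta(A'\cup B)$. Therefore
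$$\Delta(A\cup B)\ge\min\bigl(\Delta(A^\uparrow),\Delta(B^\uparrow)\bigr).$$

Extend the given family to a partition of $[n_1]$ by adding the maximal nodes disjoint from it. The parent of an added node is a proper ancestor of a given node, so it has size at least $r$. Hence the union of each given node with the next part, if there is one, has size at least $r$. The unions starting at even positions of the partition are disjoint, and so are those starting at odd positions. By Lemma 2.1, the family has at most $2\varphi(t)+1$ members. ∎

### 3.2. The rectangles

Let $N(V)=\{\psi_V\}$ if $V$ is internal, and let $N(V)$ consist of all points of $V$ if it is an atom. For $I\in T_P$ and $J\in T_Q$, let $\mu(I,J)$ be the least distance between $N(I)$ and $N(J)$. This is the weight of some cell of $I\times J$.

The pair $(I,J)$ is *final* if each of its internal sides $V\in\{I,J\}$ satisfies $\Delta(V)\le\varepsilon\mu(I,J)$. Start with the pair of roots. If a pair is not final, *split* an internal side of largest size into its two children, and recurse on the two resulting pairs. The final pairs partition the table. From here on, *rectangle* means $R=I\times J$ for a final pair, and $\mu_R=\mu(I,J)$.

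If $R$ has an internal side, define $\widetilde w$ on $R$ like $w$, but with each point of an internal side $V$ replaced by $\psi_V$. Then $\widetilde w$ is layered on $R$, and constant if both sides are internal. Moreover,
$$\widetilde w\ge\mu_R\qquad\text{and}\qquad|w-\widetilde w|\le2\varepsilon\mu_R .$$

A rectangle formed by two atoms is *dense*, and we subdivide it into *tiles*. A *level-$t$ interval* is a nonempty intersection of some $(k2^t,(k+1)2^t]$ with the index set of a sequence. The atoms are the intervals of level $h=\min(\log_2s,\lceil\log_2n\rceil)$. A pair $(I,J)$ of level $t$ is a tile if
$$\Delta(I)\le\varepsilon\min_{y\in J}\|\psi_I-q_y\|,$$
in which case we set $\widetilde w(x,y)=\|\psi_I-q_y\|$ on it. Otherwise, it is a tile if the symmetric condition holds, and $\widetilde w$ is defined symmetrically. Any other pair is split into at most four pairs of level $t-1$. All pairs of level $0$ are tiles, and $|w-\widetilde w|\le\varepsilon\widetilde w$ on every tile.

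### 3.3. Analysis

**Lemma 3.2.** *Let $(I,J)$ be a pair of nodes arising in the recursion, with $J$ internal.*

*(i) If $I$ is split at this pair, then all weights in $I\times J$ are less than $3\Delta(I)/\varepsilon$.*

*(ii) We have $\Delta(I^\uparrow)\ge\Delta(J)$ and $\Delta(I^\uparrow)>\varepsilon\mu(I,J)/3$.*

*Proof.* (i) Here $\Delta(J)\le\Delta(I)$ and $\|\psi_I-\psi_J\|<\Delta(I)/\varepsilon$. Apply the triangle inequality.

(ii) This is trivial if $I$ is the root. Otherwise, $I^\uparrow$ was split at a pair $(I^\uparrow,J')$ with $J'\supseteq J$. As $J'$ is internal, $\Delta(I^\uparrow)\ge\Delta(J')$, and (i) applies to that pair. ∎

**Lemma 3.3.** *Each internal node is split at most $3\varphi(1/\varepsilon)$ times.*

*Proof.* Fix $J$, and consider the pairs $(I,J)$ at which it is split. None descends from another, so their sides $I$ are disjoint. For each of them $\Delta(J)>\varepsilon\mu(I,J)$, so $\Delta(J)>0$ and $I$ has a point within distance $\Delta(J)/\varepsilon$ of $\psi_J$. Also, $\Delta(I^\uparrow)\ge\Delta(J)$ by Lemma 3.2. Now apply Lemma 3.1. ∎

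**Lemma 3.4.** *The pairs examined while tiling the dense rectangles have total perimeter $O(\varphi(1/\varepsilon)\,n\log 2s)$.*

*Proof.* By Lemma 3.3, there are $O(\varphi(1/\varepsilon)n/2^h)$ pairs of level $h$. Charge a pair of level $t$ that is not a tile to its side of smaller size, say $I$. Then $\Delta(J)\ge\Delta(I)>0$, and $J$ has a point within distance $\Delta(I)/\varepsilon$ of $\psi_I$. By Lemma 2.1, each of the $O(n/2^t)$ intervals of this level is charged at most $\varphi(1/\varepsilon)$ times. So each of the $h+1$ levels has total perimeter $O(\varphi(1/\varepsilon)n)$. ∎

Testing a pair with an internal side takes $O(s)$ time, and testing for a tile takes time linear in the perimeter. We summarize the construction.

**Theorem 3.5.** *In $O(\varphi(1/\varepsilon)\,n\log2s)$ time, using $O(\varphi(1/\varepsilon)n/s)$ splits of nodes, one can compute the rectangles, the tiles, and a representation of $\widetilde w$. At every cell, $|w-\widetilde w|\le2\varepsilon\widetilde w$.*

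**Remark 3.6.** The choice of trees matters. Let $p_i=q_i=2^i$, and partition the table into products of dyadic intervals on which $w$ varies by a factor less than $2$. A part containing a cell above the diagonal lies entirely above it, and has a single row. Row $y$ thus needs at least as many parts as there are ones in the binary expansion of $y-1$, for a total of $\Omega(n\log n)$. In particular, the index-balanced trees in the July 2026 version of [BDHR26] do not achieve the linear size stated there on this input.

## 4. Approximating dynamic time warping

Let $s$ be the least power of two with $s\ge16\varphi(18/\varepsilon^3)/\varepsilon^2$, and let $\eta=\varepsilon^2/16$.

### 4.1. The main algorithm

**Portals.** For a node $V$, let $g(V)\ge1$ be the least power of two with $s\,g(V)\ge|V|$. The *lattice* $\Lambda(V)$ consists of the first index of $V$, its last index, and the multiples of $g(V)$ in it. Thus $|\Lambda(V)|\le s+2$. An atom is its own lattice, and an internal node has $g(V)<2|V|/s$. Lattices are *nested*: if $V'$ is a descendant of $V$, then $\Lambda(V)\cap V'\subseteq\Lambda(V')$.

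Let $R=I\times J=(x_0,x_1]\times(y_0,y_1]$ be a rectangle. An internal node $U$ in the subtree of $I$ or of $J$ is *exposed* in $R$ if $\Delta(U)>\eta\mu_R$. Atoms are never exposed. The maximal unexposed nodes in the subtree of $I$ partition $I$. Let $X(R)$ be the union of their lattices, and define $Y(R)\subseteq J$ likewise. Note that $x_1\in X(R)$ and $y_1\in Y(R)$. An input or output of $R$ is a *portal* if it lies in $(X(R)\cup\{x_0\})\times(Y(R)\cup\{y_0\})$.

**Cost function.** We define $D$ on the axes and on the outputs of all rectangles. Set $D(0,0)=0$. Elsewhere on the axes, let $D$ be a number $L$ exceeding the $\widetilde w$-cost of every alignment. Take the rectangles in the order of the recursion, with the left or lower half first. Every input of $R$ is then on an axis or is an output of an earlier rectangle. With $\delta_R$ taken with respect to $\widetilde w$, set
$$D(b)=\min_{a\text{ a portal input}}\bigl(D(a)+\delta_R(a,b)\bigr)\qquad\text{for each portal output }b. \tag{4.1}$$
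For the other outputs, that is, for $x\in I\setminus X(R)$ and $y\in J\setminus Y(R)$, set
$$D(x,y_1)=D(x,y_0)+\sum_{j\in J}\widetilde w(x,j),\qquad D(x_1,y)=D(x_0,y)+\sum_{i\in I}\widetilde w(i,y). \tag{4.2}$$
If such an $x$ exists, then $I$ is internal, so the first sum does not depend on $x$. Likewise, the second sum does not depend on $y$.

**Data structure.** Each node $V$ stores an array $\mathrm{val}_V$ indexed by $\Lambda(V)$, and a number $\mathrm{tag}_V$. Nodes are *open* or *closed*, and all descendants of a closed node are closed. A closed node represents the function
$$F_V(x)=\begin{cases}\mathrm{val}_V[x]&\text{if }x\in\Lambda(V),\\ \mathrm{tag}_V+F_{V'}(x)&\text{otherwise, where }V'\text{ is the child containing }x.\end{cases}$$
To *open* $V$, add $\mathrm{tag}_V$ to the tags and arrays of both children, and then overwrite their entries at $\Lambda(V)$ with those of $\mathrm{val}_V$. To *close* $V$, copy $\mathrm{val}_V$ from the children and set $\mathrm{tag}_V=0$. As lattices are nested, both operations preserve the represented function and take $O(s)$ time. Initially, all nodes are closed, all array entries are $L$, and all tags are $0$.

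**Processing a pair.** The algorithm follows the recursion of Section 3.2. A call on $(I,J)$ receives the corner value $D(x_0,y_0)$, and finds $I$ and $J$ closed with $F_I=D(\cdot,y_0)$ and $F_J=D(x_0,\cdot)$. It leaves them closed with $F_I=D(\cdot,y_1)$ and $F_J=D(x_1,\cdot)$. There are three cases.

(A) *A side is split.* Open it. The value at the last index of its first child is the corner value for the second half, so save it. Process the two halves in order, and close the node.

(B) *The pair is a rectangle with an internal side.* Open the exposed nodes from the top down. The values at the portal inputs are now explicit. Evaluate (4.1) by Corollary 2.3, and write the results into the arrays of the maximal unexposed nodes. Add the sums in (4.2) to the tags of these nodes, and close the exposed nodes again.

(C) *The pair is a dense rectangle.* All its inputs and outputs are portals, and are stored explicitly. Apply Corollary 2.3 to its tiles in order, using all inputs and outputs of each tile.

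The call on the two roots yields $D(n_1,n_2)$.

### 4.2. Analysis of the running time

**Lemma 4.1.** *The algorithm runs in $O(\varphi(1/\varepsilon)\,n\log s)$ time.*

*Proof.* Theorem 3.5 and Lemma 3.4 account for the construction and for cases (A) and (C). Case (B) takes $O(s(1+e))$ time on a rectangle with $e$ exposed nodes. Since $\log(1/\varepsilon)=O(\log s)$, it suffices to show that an internal node $U$ is exposed $O(\varphi(1/\varepsilon)\log(1/\varepsilon))$ times.

Say $U\in T_Q$ is exposed in $R=I\times J$. Then $J\supseteq U$ is internal, $\Delta(U)>0$, and
$$\Delta(U)/\varepsilon\le\mu_R<\Delta(U)/\eta .$$
Cover this range by $O(\log(1/\varepsilon))$ ranges of the form $\lambda\le\mu_R<2\lambda$, and fix one. The rectangles in question all contain the rows of $U$, so their sides $I$ are disjoint. By Lemma 3.2, $\Delta(I^\uparrow)\ge\varepsilon\lambda/3$. Moreover, $I$ has a point within distance $\mu_R+\Delta(J)\le3\lambda$ of $\psi_U$. By Lemma 3.1, there are at most $3\varphi(9/\varepsilon)=O(\varphi(1/\varepsilon))$ such rectangles. ∎

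### 4.3. Analysis of the approximation

We construct a near-optimal alignment that uses only the moves in (4.1) and (4.2). Nothing in this subsection is computed by the algorithm.

#### 4.3.1. Locally constant weights

For $r\ge0$, let $A_r(x)$ be the point set of the largest internal node of $T_P$ that contains $x$ and has size at most $r$. If there is none, let $A_r(x)=\{p_x\}$. Define $B_r(y)$ likewise in $T_Q$. With $\mathrm{dist}$ denoting the least distance between two sets, let
$$w^\circ(x,y)=\frac1\varepsilon\sup\bigl\{r\ge0\bigm| r\le\varepsilon\,\mathrm{dist}(A_r(x),B_r(y))\bigr\}.$$
The distance is nonincreasing in $r$, so the condition holds for every $r$ below the supremum.

**Lemma 4.2.** *(i) We have $w^\circ\le w\le(1+2\varepsilon)w^\circ$.*

*(ii) For a column $x$ and an internal node $V\in T_Q$, the function $w^\circ(x,\cdot)$ is constant on $V$, or is at most $\Delta(V)/\varepsilon$ throughout $V$.*

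*Proof.* (i) This follows from $w(x,y)-2r\le\mathrm{dist}(A_r(x),B_r(y))\le w(x,y)$.

(ii) If $w^\circ(x,y)>\Delta(V)/\varepsilon$ for some $y\in V$, then $r=\Delta(V)$ satisfies the condition. For $r\ge\Delta(V)$, the set $B_r(y)$ is the same for all $y\in V$. Hence so is the supremum. ∎

#### 4.3.2. An exchange argument

The *surcharged cost* of an alignment is its $w^\circ$-cost, except that each cell entered by a diagonal step is counted $1+\varepsilon$ times. Let $\pi^*$ minimize the surcharged cost. Then
$$w^\circ(\pi^*)\le(1+\varepsilon)\,\mathrm{dtw}(P,Q).\tag{4.3}$$
For $V\in T_Q$, let $\omega(V)$ be the least value of $w^\circ$ on the cells of $\pi^*$ in the rows of $V$. For $V\in T_P$, use columns instead. The *entry cell* of a row or column is the first cell of an alignment in it, and its *entry weight* is the value of $w^\circ$ there.

**Lemma 4.3.** *Let $V\in T_Q$ be an internal node containing $y-1$ and $y$, and let $\theta=\max(\omega(V),\Delta(V)/\varepsilon)$. The entry weight of row $y$ in $\pi^*$ is at most $2\theta/\varepsilon$.*

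*Proof.* Call a column $x$ *cheap* if $w^\circ(x,\cdot)\le\theta$ throughout $V$. By Lemma 4.2, $w^\circ(x,\cdot)$ is constant on $V$ for every other column, and the column of a cell attaining $\omega(V)$ is cheap.

Let $b$ be the entry cell of row $y$, and let $a$ be its predecessor. Suppose that $W=w^\circ(b)>2\theta/\varepsilon$. Then the column of $b$ is not cheap, so $\pi^*$ has a cell $z\ne b$ in a cheap column and a row of $V$.

If such a cell precedes $b$, let $z$ be the last one that does. Insert a vertical step at $z$, and shift the cells after $z$, up to and including $a$, up by one row. The inserted cell costs at most $\theta$. The shifted cells stay in the rows of $V$ and lie in columns that are not cheap, so their costs are unchanged. If the step from $a$ to $b$ was vertical, it disappears, saving $W$. If it was diagonal, it becomes horizontal, saving $\varepsilon W$.

Otherwise, let $z$ be the first such cell after $b$. Shift the cells from $b$ to $z$ down by one row, and then step vertically to $z$. The step from $a$ to $b$ again disappears or becomes horizontal, saving at least $\varepsilon W$. The shifted copy of $z$ costs at most $(1+\varepsilon)\theta$, the other shifted cells keep their weights, and $z$ costs no more than before.

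In both cases the surcharged cost drops by at least $\varepsilon W-2\theta>0$, a contradiction. ∎

An internal node $V$ is *flat* if $\Delta(V)\le\varepsilon\omega(V)/3$. The *pieces* of a tree are its maximal flat nodes, together with the atoms that lie in no flat node. They partition the indices. For a row $y\ge2$, let $U_y=B^\uparrow$ if $y-1$ and $y$ lie in the same piece $B$. Otherwise, let $U_y$ be the lowest node containing both. Let $U_1$ be the fictitious parent of the root.

Unless it is fictitious, $U_y$ is an internal node that contains $y-1$ and $y$ and is not flat. In that case $\omega(U_y)<3\Delta(U_y)/\varepsilon$. In all cases $\Delta(U_y)>0$. The numbers $\omega(V)$, the pieces, and the nodes $U_y$ stay fixed as we modify the alignment.

**Definition 4.4.** An alignment is *tame* if the following conditions hold for rows, and their counterparts hold for columns.

(a) Its cells in the rows of a flat piece $B$ have $w^\circ\ge\omega(B)$.

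(b) If $y-1$ and $y$ lie in a flat piece $B$, then row $y$ has entry weight at most $2\omega(B)/\varepsilon$.

(c) Every row $y$ has entry weight at most $6\Delta(U_y)/\varepsilon^2$.

Lemma 4.3, applied to $B$ and to $U_y$, shows that $\pi^*$ is tame.

#### 4.3.3. Snapping to the lattices

A *band* of a piece $B\in T_Q$ is an interval $(y',y'']$, where $y'<y''$ are consecutive elements of $\Lambda(B)$. A band is *bad* for an alignment if the entry cells of its rows do not all lie in the columns of one piece of $T_P$. An alignment with no bad band is *row-snapped*. *Column-snapped* is defined symmetrically.

**Lemma 4.5.** *For every tame alignment $\pi$, there is a tame row-snapped alignment $\pi'$ with $w^\circ(\pi')\le(1+\varepsilon)w^\circ(\pi)$. If $\pi$ is column-snapped, then so is $\pi'$.*

*Proof.* The bands of an atom are single rows, and are never bad. So consider a flat piece $B$, and write $\omega=\omega(B)$. If $\pi$ visits column $x$ within the rows of $B$, then $w^\circ(x,\cdot)$ is constant on $B$. Indeed, otherwise Lemma 4.2 bounds all its values by $\omega/3$, while one is at least $\omega$ by (a). This makes them all zero.

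*The modification.* Let $(y',y'']$ be a bad band, with first and last entry cells $(x,y'+1)$ and $(x'',y'')$. Replace the subpath between these cells by the path that goes vertically to $(x,y'')$ and then horizontally. The columns in $(x,x'']$ were visited at least once by the old subpath, and are now visited once. Column $x$ gains fewer than $g(B)$ cells, each of weight at most $2\omega/\varepsilon$ by (b). The cost thus grows by at most
$$g(B)\cdot\frac{2\omega}{\varepsilon}\le\frac{4|B|\omega}{s\varepsilon}.\tag{4.4}$$
The subpaths of different bands are disjoint. Obtain $\pi'$ by modifying all bad bands of all pieces. It is row-snapped.

*Tameness.* Each new cell has the same weight as an old cell in the same column and the same piece of $T_Q$. This preserves (a), for both rows and columns. The entry cell of each column keeps its weight and stays in the same piece of $T_Q$. This preserves (b) and (c) for columns, and also the property of being column-snapped. Finally, each row $y$ of a modified band gets the old entry weight of row $y'+1$, and $U_y=U_{y'+1}=B^\uparrow$. The other rows keep their entry cells. So (b) and (c) hold for rows.

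*The number of bad bands.* If $\omega=0$, then (4.4) vanishes, so assume $\omega>0$. Assign to each bad band of $B$ the piece $A\in T_P$ containing the column $x$ of its first entry cell. The last entry cell of the band lies in a later piece, so different bad bands get different pieces. By (b) and Lemma 4.2,
$$\|p_x-\psi_B\|\le(1+2\varepsilon)\frac{2\omega}{\varepsilon}+\Delta(B)\le\frac{3\omega}{\varepsilon}.$$

Let $A$ be any of these pieces other than the first. Within the rows of $B$, the alignment $\pi$ visits columns both before and after $A$. So the first column of $A$, and the column following $A$, both have their entry cells in the rows of $B$. For one of these two columns, the lowest node containing it and the previous column is $A^\uparrow$. Applying (a) for rows and (c) for columns to its entry cell gives $\Delta(A^\uparrow)\ge\varepsilon^2\omega/6$. By Lemma 3.1, $B$ has at most $1+3\varphi(18/\varepsilon^3)\le4\varphi(18/\varepsilon^3)$ bad bands.

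By (4.4) and the choice of $s$, the total increase in $B$ is at most $\varepsilon|B|\omega$. By (a), $\pi$ already pays at least $|B|\omega$ in these rows. Summing over $B$ completes the proof. ∎

**Lemma 4.6.** *Consider a tame row-snapped alignment in which the entry cells of rows $y$ and $y+1$ lie in different rectangles. If $R=(x_0,x_1]\times(y_0,y_1]$ is either of the two, then $y\in Y(R)\cup\{y_0\}$.*

*Proof.* Let $B$ be the piece containing $y$.

*Case 1: $y\in\Lambda(B)$.* We may assume that $y$ lies in the row side $J$ of $R$, as otherwise $y=y_0$. We may also assume that $J$ is internal, as otherwise $Y(R)=J$. Let $U=U_y$ or $U=U_{y+1}$, according to which entry cell lies in $R$. At that cell,
$$\mu_R\le\widetilde w\le\frac{1+2\varepsilon}{1-2\varepsilon}\,w^\circ\le2w^\circ\le\frac{12\Delta(U)}{\varepsilon^2}.$$
Since $\Delta(U)>0$, we get $\Delta(U)>\eta\mu_R$.

Let $V$ be the child of $U$ containing $y$. By the definition of $U$, either $V=B$, or $y$ is the first or last index of $V$. Thus $y\in\Lambda(V)$. Let $V'\subseteq J$ be the maximal unexposed node containing $y$. It does not contain $U$, since it would then be exposed. So $V'\subseteq V$, and $y\in\Lambda(V')\subseteq Y(R)$ by nestedness.

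*Case 2: $y\notin\Lambda(B)$.* Then $y$ and $y+1$ lie in one band, so the columns of the two entry cells lie in one piece $A$. Let $(I,J)$ be the pair of the recursion whose split separates the two cells.

If $J$ is split, then $y$ is the last row of the first rectangle, and is the value $y_0$ of the second. The claim follows.

If $I$ is split, then $I$ is the lowest node containing both columns. So $I\subseteq A$, and $A$ is flat. By (a), both cells have $w\ge w^\circ\ge\omega(A)\ge3\Delta(I)/\varepsilon$. Lemma 3.2 (i) now shows that $J$ is an atom. It is therefore the row side of both rectangles, and $y\in J=Y(R)$. ∎

#### 4.3.4. The result

**Lemma 4.7.** *We have $D(n_1,n_2)\le(1+O(\varepsilon))\,\mathrm{dtw}(P,Q)$, and $D(n_1,n_2)$ is the $\widetilde w$-cost of an alignment.*

*Proof.* Apply Lemma 4.5 to $\pi^*$, first for rows and then for columns. The resulting alignment $\pi$ is tame, row-snapped, and column-snapped. By (4.3), Lemma 4.2, and Theorem 3.5,
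$$\widetilde w(\pi)\le\frac{1+2\varepsilon}{1-2\varepsilon}(1+\varepsilon)^3\,\mathrm{dtw}(P,Q).$$

Consider the stretch of $\pi$ in a rectangle $R$. It is preceded by an input $a=(x,y)$ and ends at an output $b=(x',y')$. The rows whose entry cells lie in $R$ are exactly those of $(y,y']$. If $y<y'$, then $y,y'\in Y(R)\cup\{y_0\}$. This follows from Lemma 4.6, and is trivial for $y=0$ and for $y'=n_2$. If instead $y=y'\notin Y(R)$, then $y_0<y<y_1$, so $x=x_0$ and $x'=x_1$. The stretch is then a straight crossing as in (4.2). The same holds for columns.

So either the stretch is a straight crossing as in (4.2), or $a$ and $b$ are both portals. In both cases, $D(b)$ is at most $D(a)$ plus the $\widetilde w$-cost of the stretch. By induction, $D(n_1,n_2)\le\widetilde w(\pi)<L$. Finally, by (4.1) and (4.2), a value of $D$ at a cell that is less than $L$ is the $\widetilde w$-cost of a path from $(1,1)$ to that cell. ∎

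The alignment realizing $D(n_1,n_2)$ has true cost at most $(1+2\varepsilon)D(n_1,n_2)$. To recover it, record the minimizers in every application of Corollary 2.3. Let each stored value carry a pointer to the record that produced it, which additions leave unchanged. Following these pointers gives a sequence of straight segments and cheapest paths in layered rectangles, each of which can be written out in time linear in its length. Together with Lemma 4.1, this proves the main result.

**Theorem 4.8.** *Let $P$ and $Q$ be sequences in $\mathbb R^d$ with $n$ points in total, and let $\varepsilon\in(0,1/2]$. An alignment of cost at most $(1+\varepsilon)\,\mathrm{dtw}(P,Q)$ can be computed deterministically*

*(i) in $O(\frac{c}{\varepsilon}\,n\log\frac{c}{\varepsilon})$ time if both sequences are $c$-packed, and*

*(ii) in $O((\frac{\kappa}{\varepsilon})^d\,n\log\frac{\kappa}{\varepsilon})$ time if both are $\kappa$-bounded.*

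**Remark 4.9.** The same bounds hold for sums of $k$th powers of distances, for any constant $k\ge1$. Raise the weights to the $k$th power in all path costs, and keep the other definitions. Lemma 4.3 still holds, since $W>2\theta/\varepsilon$ implies $\varepsilon W^k>2\theta^k$. In Lemma 4.5, an added cell now costs at most $(2\omega/\varepsilon)^k$, so it suffices to increase $s$ by a factor of $(2/\varepsilon)^{k-1}$.

## 5. Postscript: Approximating the geometric edit distance

Fix a gap penalty $\gamma>0$. An *edit path* uses the same three steps as before, and may also run along the axes. A horizontal or vertical step is a *gap* and costs $\gamma$. A diagonal step into $(x,y)$ matches $p_x$ to $q_y$ and costs $w(x,y)$. The *geometric edit distance* $\mathrm{ed}(P,Q)$ is the least cost of an edit path from $(0,0)$ to $(n_1,n_2)$. In this section the sequences are $c$-packed, so $\Delta$ is arc length.

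### 5.1. Near and far regions

Use Theorem 3.5 with $s=1$. The recursion has $O(cn/\varepsilon)$ pairs, it always splits the side of larger size, and $\widetilde w$ is constant on every rectangle.

A pair is *short* if both sides have size at most $2\varepsilon\gamma$. The *regions* are the topmost pairs that are final or short, and they partition the table. Let $\nu_R$ be the minimum of $\widetilde w$ on a region $R$. The region is *near* if $\nu_R\le2\gamma$, and *far* otherwise. A final pair with $\nu_R\le2\gamma$ is short, so all near regions are short. Throughout a near region, therefore,
$$w\le\nu_R+8\varepsilon\gamma\qquad\text{and}\qquad0\le\widetilde w-\nu_R=O(\varepsilon\gamma).\tag{5.1}$$

**Lemma 5.1.** *The near regions have total perimeter $O(cn/\varepsilon)$.*

*Proof.* Let $V$ be a side of a near region. Unless $V$ is a root, $V^\uparrow$ was split as the larger side of a pair that was not short. So $\Delta(V)\le2\varepsilon\gamma<\Delta(V^\uparrow)$. The nodes of one tree with this property are pairwise disjoint. By (5.1) and Lemma 3.1, with $r=2\varepsilon\gamma$ and $t=2/\varepsilon$, each is a side of $O(c/\varepsilon)$ near regions. ∎

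For an input $a$ of a near region $R=I\times J$, let $\rho(a)$ be the sum of $\widetilde w-\nu_R$ over the cells of $R$ on the diagonal through $a$. As a function of the diagonal, the contribution of one rectangle has at most four nonzero second differences. So two rounds of prefix sums in each region give all values $\rho(a)$ in $O(cn/\varepsilon)$ total time.

For an output $b\ge a$, let $k$ and $k+\ell$ be the smaller and the larger coordinate of $b-a$, and define
$$C(a,b)=\rho(a)+k\nu_R+\ell\gamma .$$

**Lemma 5.2.** *The value $C(a,b)$ is at least the $\widetilde w$-cost of an edit path from $a$ to $b$. It is at most $1+O(\varepsilon)$ times the true cost of any edit path from $a$ to $b$.*

*Proof.* Let $\sigma$ consist of $k$ diagonal steps followed by $\ell$ gaps. Since $b$ is an output, the diagonal through $a$ has at most $k+\ell$ cells in $R$. By (5.1), $C(a,b)$ exceeds the $\widetilde w$-cost of $\sigma$ by a nonnegative amount that is $O(\varepsilon\gamma\ell)$. This proves the first claim. It also shows that $C(a,b)$ is at most $1+O(\varepsilon)$ times the true cost of $\sigma$.

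Let $\tau$ be any edit path from $a$ to $b$, with $k'\le k$ diagonal, $u$ horizontal, and $v$ vertical steps. Then $u+v=\ell+2(k-k')$. Its $t$th diagonal step ends at $a+(t+u_t,t+v_t)$, where $0\le u_t\le u$ and $0\le v_t\le v$. By the triangle inequality, the $t$th step of $\sigma$ costs at most as much as this step, plus the lengths of $u_t$ consecutive edges of $I$ and $v_t$ consecutive edges of $J$. These edges start at the two points matched by $a+(t,t)$.

Over all $t$, each edge of $I$ is thus counted at most $u$ times, and each edge of $J$ at most $v$ times. The total excess is at most $2\varepsilon\gamma(u+v)$. Each of the remaining $k-k'$ diagonal steps of $\sigma$ costs at most $2\gamma+8\varepsilon\gamma$ and replaces two gaps. Since $\tau$ costs at least $\gamma(u+v)$, the path $\sigma$ costs at most $1+6\varepsilon$ times as much as $\tau$. ∎

### 5.2. The algorithm

The *saving* of an edit path from $(0,0)$ to $z$ is $\gamma\|z\|_1$ minus its cost. Appending gaps does not change it. For each output $b$ of a near region, define
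$$\mathrm{score}(b)=\max_{a\le b}\bigl(S(a)+\gamma\|b-a\|_1-C(a,b)\bigr),$$
where $a$ ranges over the inputs of the region. Here $S(z)$ is the maximum of $0$ and the scores of all such outputs that are at most $z$. This is well defined in the order of the recursion, and $S$ is monotone.

Since $\nu_R\le2\gamma$, the quantity $k\nu_R+\ell\gamma$ is the distance from $a$ to $b$ in a grid with diagonal cost $\nu_R$ and gap cost $\gamma$. By Lemma 2.2, with $F(a)=\gamma\|a\|_1-S(a)+\rho(a)$, all scores of a near region take time linear in its perimeter.

For an output $(x,y)$ of any region with corner $(x_0,y_0)$, the value $S(x,y)$ is the maximum of $S(x,y_0)$, $S(x_0,y)$, and the scores of that region at outputs that are at most $(x,y)$. We maintain $S$ with the data structure of Section 4.1, replacing addition by maximum. A split takes constant time. So does a far region, where we raise the values on $I$ to at least $S(x_0,y_1)$ and those on $J$ to at least $S(x_1,y_0)$. At a near region we open both subtrees completely, compute the scores, and take prefix maxima. By Lemma 5.1, the total time is $O(cn/\varepsilon)$.

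**Theorem 5.3.** *Let $P$ and $Q$ be $c$-packed sequences with $n$ points in total, and let $\varepsilon\in(0,1)$. For any gap penalty, an edit path of cost at most $(1+\varepsilon)\,\mathrm{ed}(P,Q)$ can be computed deterministically in $O(cn/\varepsilon)$ time.*

*Proof.* Let $E(z)=\gamma\|z\|_1-S(z)$. By Lemma 5.2 and induction, some edit path from $(0,0)$ to $z$ has $\widetilde w$-cost at most $E(z)$. Its true cost is at most $(1+2\varepsilon)E(z)$, and it can be recovered with pointers as before.

Conversely, cut an optimal edit path into an initial part along an axis, where $E$ is exact, and its stretches in the regions. For a stretch from $a$ to $b$ in a near region, $E(b)\le E(a)+C(a,b)$, and Lemma 5.2 applies. In a far region, monotonicity of $S$ gives $E(b)\le E(a)+\gamma\|b-a\|_1$. Every cell there has $w\ge(1-2\varepsilon)2\gamma$, so the stretch costs at least $(1-2\varepsilon)\gamma\|b-a\|_1$. Summing over the stretches yields $E(n_1,n_2)\le(1+O(\varepsilon))\,\mathrm{ed}(P,Q)$. ∎

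## 6. Conclusions

For fixed parameters, DTW on packed or bounded sequences, and the geometric edit distance on packed sequences, can be approximated in time proportional to the input size. For DTW, the reason is that a near-optimal alignment needs fine resolution only where its weight is small. Elsewhere, it can be snapped to a coarse lattice, or it crosses straight and keeps its position.

Two questions remain. We do not know whether the factor $\log(c/\varepsilon)$ in Theorem 4.8 can be removed. We also do not know whether Theorem 5.3 extends to $\kappa$-bounded sequences. Lemma 5.2 uses the arc length of a region's sides, which for such sequences can be much larger than their diameter.
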